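# The Threshold for Exact Ranking in the BTL Model under General Comparison Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Bradley-Terry-Luce (BTL) model, $n$ items are ranked from noisy comparisons made along the edges of a graph. Guarantees for recovering the $K$ best items are usually derived from $\ell_\infty$-bounds on estimated scores. We determine, up to constants, the smallest score gap that permits exact recovery on an arbitrary connected graph. For every $K$ and error probability $\delta$, its square is of order
$$\max_{|A|\ge2}\Big\{\log|A|\cdot\min_{i\ne j\in A}R(i,j)\Big\}+R_{\max}\log(1/\delta),$$
where $R$ is effective resistance. The lower bound holds for every design. A polynomial-time procedure attains it when each compared pair meets at least $C\log(n/\delta)$ times, a condition that costs nothing on graphs of bounded average degree. Under Poisson sampling it does so at arbitrarily small rates per pair, provided the threshold is below $c/\log^3n$. The same threshold governs recovery of the entire ordering. It cannot be reached through $\ell_\infty$-bounds: on some graphs the best item can be identified although every score estimator errs by order $\log\log n$ times the gap. We also derive consequences for tournament design.

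## 1 Introduction

A tournament is usually held to answer a discrete question, such as which team is best or which $K$ teams should advance. How reliably this can be done depends on who plays whom.

The BTL model (Bradley and Terry, 1952; Luce, 1959) is the standard setting for this question. Each item $i\in[n]$ has an unknown score $\theta^*_i$, comparisons are independent, and
$$\mathbb P(i\text{ beats }j)=F(\theta_i^*-\theta_j^*),\qquad F(x)=\frac1{1+\mathrm e^{-x}}.$$
Except where we specify BTL, we allow any real analytic link $F:\mathbb R\to(0,1)$ with $F'>0$ and $F(-x)=1-F(x)$. This includes the Thurstone model. We normalize $\theta_1^*=0$, and write $\Delta_K$ for the difference between the $K$th and $(K+1)$th largest scores.

**General pairwise comparison graphs**

A design is a connected graph $\mathcal G=([n],E)$ with known weights $L_e>0$. In a *fixed design*, the pair $e$ is compared exactly $L_e$ times. In a *Poisson design*, the numbers of comparisons are independent Poisson variables with means $L_e$, which may be far below one. Put $N_{\rm comp}=\sum_eL_e$.

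Regard $L_e$ as a conductance. Let $R(i,j)$ be the effective resistance and $R_{\max}$ its largest value. For $\delta\in(0,1/4]$, define
$$M=\max_{A\subseteq[n],\,|A|\ge2}\Big\{\log|A|\cdot\min_{i\ne j\in A}R(i,j)\Big\},\qquad s^2=M+R_{\max}\log(1/\delta).\tag{1}$$

**Core questions of interest**

Li, Shrotriya and Rinaldo (2022) bound the $\ell_\infty$-error of the maximum likelihood estimator (MLE) on general graphs. Their motivation is ranking, since an error below $\Delta_K/2$ identifies the top $K$ items. Their bounds are not tight on sparse or irregular graphs. Even tight $\ell_\infty$-bounds would give only a sufficient condition for ranking.

> ***Core questions:*** *On a given graph, how large must $\Delta_K$ be for the top $K$ items to be recoverable? Is it necessary to estimate the scores to accuracy $\Delta_K$?*

**Relevant and related literature**

For Erdős-Rényi graphs, the order of the threshold was found by Chen and Suh (2015) and Chen et al. (2019), and its constant by Chen, Gao and Zhang (2022). Yang et al. (2024) allow an adversary to add edges. For general graphs, Jang et al. (2016) give a necessary and a sufficient condition, which meet on sufficiently dense, well-balanced graphs.

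Hendrickx, Olshevsky and Saligrama (2019, 2020) identified the role of effective resistance in score estimation. Chen (2023) and Han, Luo and Xu (2026) bound pairwise errors of the MLE by a resistance term plus a remainder. Yang and Ma (2026) obtain entrywise and top-$K$ guarantees in terms of algebraic connectivity alone. All these recovery guarantees come from sorting an entrywise accurate estimate.

Up to normalization, $M$ is the form of the Matthews (1988) bound on cover times studied by Kahn, Kim, Lovász and Vu (2000).

**Contributions**

- **Upper bounds:** A gap $\Delta_K\ge Cs$ suffices on every connected graph, under the sampling conditions of Theorems 1 and 2. One output ordering serves every $K$.
- **Lower bounds:** A gap of order $s$ is necessary for every design and every $K$.
- **Implications for tournament design:** We bound $M$ for tournaments assembled from smaller ones and give allocations of optimal order.
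- **Separation from estimation:** Exact ranking can be possible when $\ell_\infty$-estimation at the scale of the gap is not. Sorting the MLE can require order $(\log\log n)^2$ times more comparisons than necessary.

**Organization of the paper**

Sections 2 and 3 give the upper and lower bounds. Section 4 treats design, and Section 5 gives the separating example. All proofs are in the Appendix.

**Notation**

Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $F$ and on a bound $\kappa$ for score differences. For conductances $c_{ij}$, the energy of $f\in\mathbb R^n$ is $\mathcal E(f)=\sum_{\{i,j\}\in E}c_{ij}(f_i-f_j)^2$. The *free field* is the Gaussian vector $\eta$ with $\eta_1=0$ and density proportional to $\exp(-\mathcal E(\eta)/2)$. It satisfies $\operatorname{Var}(\eta_i-\eta_j)=R(i,j)$.

## 2 Upper bounds

The procedure first converts the comparisons into a vector $Y\approx\theta^*+\eta$, where $\eta$ is the free field of a known network with conductances of order $L_e$. The conversion is given in Appendix A.1. The following three steps are then run, with $R$ and $s$ computed in that network.

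**Step 1: nets.** List the items starting from item 1, each time adding one at largest resistance distance from the nearest item already listed. Put
$$h_k=2^{k+1}s^2/R_{\max},\qquad D=\min\{k\ge1:\mathrm e^{h_k}\ge n\}.$$
Let $T_0=\{1\}$ and $T_D=[n]$. For $0<k<D$, let $T_k$ consist of the first $\lfloor\mathrm e^{h_k}\rfloor$ items. Assigning each item $i$ to a nearest point $\pi_k(i)\in T_k$ partitions the items into *level-$k$ cells*. Let $H_kf$ be the function that equals $f$ on $T_k$ and is harmonic elsewhere.

**Step 2: views.** Set $f_m=1/((m+1)(m+2))$ for $1\le m<D$, and $f_0=1-\sum_{m=1}^{D-1}f_m\ge1/2$. Draw independent free fields $\xi^0,\dots,\xi^{D-1}$. For $0\le m,k<D$, define
$$Y^m=Y+\frac{\xi^m}{\sqrt{f_m}}-\sum_{l=0}^{D-1}\sqrt{f_l}\,\xi^l,\qquad X_k=H_{k+1}Y^0+\sum_{m=1}^{D-k-1}(H_{k+m+1}-H_{k+m})Y^m.\tag{2}$$

**Step 3: merging.** Put $\sigma=30s$ and $p_D\equiv1$. For $k=D-1,\dots,1$, let
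$$\Gamma_k(a,b)=\exp\big(-h_k|X_k(a)-X_k(b)|/\sigma\big)$$
if $a,b$ share a level-$k$ cell, and $\Gamma_k(a,b)=0$ otherwise. Define
$$W_k(a)=\sum_b\Gamma_k(a,b)p_{k+1}(b),\qquad p_k(a)=\frac{2p_{k+1}(a)}{1+W_k(a)},$$
$$P_k(a,b)=\frac{\mathbf 1\{a=b\}+\Gamma_k(a,b)p_{k+1}(b)}{1+W_k(a)}.$$
Start a Markov chain at item $i$ and apply the transitions $P_{D-1},\dots,P_1$ in that order. The *rating* of $i$ is a median of $X_0$ at the endpoint. Output the items in decreasing order of rating.

The *pair version* runs Step 3 on ordered pairs $(i,j)$ with $i\ne j$, using the values $X_k(i)-X_k(j)$ and products of cells. It places $i$ above $j$ when $(i,j)$ is in the upper half of the output.

**Theorem 1 (Fixed design).** *Let $\mathcal G$ be connected and $L_e\ge C\log(n/\delta)$ for all $e$. Suppose $|\theta_i^*-\theta_j^*|\le\kappa$ on every edge.*

1. *For each $K$ with $\Delta_K\ge Cs$, the first $K$ items of the output are the top $K$ items with probability at least $1-\delta$.*
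2. *If $\Delta_K\ge Cs$ for all $K$, the pair version returns the entire true ordering with probability at least $1-\delta$.*

The second theorem has no lower bound on the number of comparisons per pair. Define
$$\varrho=\max\{1,\;R_{\max}\log n/s^2\}\le\max\{1,\log n\}.$$

**Theorem 2 (Poisson design).** *Consider the BTL model with $\max_{i,j}|\theta_i^*-\theta_j^*|\le\kappa$, and any connected Poisson design with $s\varrho^3\le c$. Then both conclusions of Theorem 1 hold.*

To see the idea, consider estimating a score by passing through finer and finer nets. Each of the $O(\log\log n)$ levels contributes a worst-case error of order $s$, and these errors can add up. For ranking, it is enough to move from an item to another item on the same side of the gap. Such moves can be composed without loss. Step 3 moves between nearby items of similar value, so that each cell retains little weight near the gap.

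The difficulty is that the surviving items have been selected using the noise. Giving every level its own share of the data would cost a factor $D$. Instead, (2) gives each level fresh noise only in its fine components, at constant total cost. The coarse components are shared, and a counting lemma for electrical networks controls them at all items simultaneously.

Several ingredients are borrowed. The nets are those of Kahn et al. (2000), with sizes as in generic chaining (Talagrand, 2014). Splitting a Gaussian vector by adding noise is known as data fission (Rasines and Young, 2023; Leiner et al., 2025). Exponential weights provide stability, as in McSherry and Talwar (2007).

**Interpretation of key terms**

- The quantity $M$ measures the hardest field of contenders. The set $A$ offers $|A|$ candidates, any two of which are hard to compare. It satisfies $R_{\max}\log2\le M\le R_{\max}\log n$, and can be computed within a factor 2 in polynomial time (Kahn et al., 2000).
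- The term $R_{\max}\log(1/\delta)$ is the cost of deciding the hardest single pair.
- Up to a constant, $\sqrt M$ is Sudakov's lower bound for $\mathbb E\max_i\eta_i$. The two can differ by a factor $\log\log n$, and ranking is governed by the smaller one.

**Remark.** The procedure does not use $K$ or $\Delta_K$. It runs in time polynomial in $n$ and the number of comparisons, counting real arithmetic and calls to the fixed coin simulator of Lemma A.5 as single steps. Theorem 1 does not bound the overall range of the scores.

### 2.1 Comparison to other work

Let $\lambda$ be the algebraic connectivity of the weighted design, so that $R_{\max}\le2/\lambda$. In the row for Li et al., all $L_e$ equal $L$, and $n_{\max},n_{\min}$ are the extreme degrees.

| Reference | Condition | Order of $\Delta_K^2$ |
|---|---|---|
| Jang et al. (2016) | necessary | $n\log n/N_{\rm comp}$ |
| Li et al. (2022) | sufficient | $L\lambda^{-2}(n\,n_{\max}^2/n_{\min}^2+n_{\max}\log n)$ |
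| Yang and Ma (2026) | sufficient | $\log^3n/\lambda$ |
| Han et al. (2026) | sufficient | $R_{\max}\log n+\log^4n/\lambda^2$ |
| **This paper** | necessary and sufficient | $M+R_{\max}\log(1/\delta)$ |

**Table 1:** Conditions for exact top-$K$ recovery with bounded scores.

The earlier sufficient conditions give polynomially small $\delta$. In that regime $s^2\asymp R_{\max}\log n$, and our results show that this is the exact threshold, with no spectral remainder. For larger $\delta$ the threshold can be smaller. The earlier bounds do cover fixed designs with one comparison per edge, which Theorem 1 does not.

### 2.2 Special cases of graph topologies

Table 2 uses unit weights. With $L$ comparisons per edge, every entry is divided by $L$.

| Graph | $1/\lambda$ | $R_{\max}\log n$ | $M$ |
|---|---|---|---|
| Complete | $1/n$ | $(\log n)/n$ | $(\log n)/n$ |
| Star | $1$ | $\log n$ | $\log n$ |
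| Path or cycle | $n^2$ | $n\log n$ | $n$ |
| Barbell | $n$ | $\log n$ | $1$ |
| Square grid | $n$ | $\log^2n$ | $\log^2n$ |
| Cubic grid | $n^{2/3}$ | $\log n$ | $\log n$ |
| Complete binary tree | $n$ | $\log^2n$ | $\log^2n$ |

**Table 2:** Orders of magnitude of the graph parameters.

When the last two columns agree, $\varrho\asymp1$, so Theorem 2 applies whenever $s$ is below a constant.

## 3 Lower bounds

The next result applies to fixed and Poisson designs, with no condition on the $L_e$.

**Theorem 3.** *Let $\mathcal G$ be connected and $0<\Delta\le cs$.*

1. *If $\Delta\le\kappa/3$, then for every $1\le K<n$ and every procedure there is a $\theta^*$, of range at most $\kappa$ and with $\Delta_K\ge\Delta$, on which top-$K$ recovery fails with probability greater than $\delta$.*
2. *If $\Delta\le\kappa/(3n)$, the same holds for recovery of the entire ordering, with $\min_K\Delta_K\ge\Delta$.*

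The proof raises one contender at a time and extends the change harmonically. Foster's theorem bounds the average information revealed by these changes.

We can now state the sample complexity. Let $s_{\mathcal G}$ be the value of $s$ for unit weights. Let $L^*$ be the least common number of comparisons per edge that permits top-$K$ recovery with error at most $\delta$, uniformly over scores of range at most $\kappa$ with $\Delta_K\ge\Delta$.

**Corollary 4.** *For every connected graph, every $K$ and every $\Delta\le\kappa/3$,*
$$\frac{s_{\mathcal G}^2}{\Delta^2}\lesssim L^*\lesssim\frac{s_{\mathcal G}^2}{\Delta^2}+\log\frac n\delta.$$
*If the average degree is $O(\Delta^{-2})$, then $L^*\asymp s_{\mathcal G}^2/\Delta^2$. In particular, this holds for all $\Delta\le\kappa/3$ on graphs of bounded average degree.*

## 4 Implications for tournament design

At a fixed confidence level, the designer should minimize $M$. The following bounds give a benchmark and a rule for combining tournaments.

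**Proposition 5.** *Every design satisfies $M\ge n\log n/(8N_{\rm comp})$ and $R_{\max}\ge n/(4N_{\rm comp})$. If $[n]$ is covered by $m\ge2$ connected sub-designs with values $M_1,\dots,M_m$, then*
$$M\le2\max\{M_1,\dots,M_m,\;R_{\max}\log m\}.$$

The last inequality is a ranking counterpart of the subadditivity property in Li et al. (2022).

Take $\delta=1/4$ and consider a barbell, made of two cliques of size $n/2$ joined by one bridge. With weight $L_{\rm in}$ on clique edges and $L_{\rm br}$ on the bridge,
$$M\asymp\frac{\log n}{nL_{\rm in}}+\frac1{L_{\rm br}}.$$
A uniform allocation needs at least order $n^2/\Delta^2$ comparisons. Spending half the budget on the bridge gives $\varrho\asymp1$. By Theorem 2, order $n\log n/\Delta^2$ Poisson BTL comparisons then suffice, which is optimal among all designs.

On a complete binary tree, a uniform allocation needs order $n\log^2n/\Delta^2$ comparisons. Give each edge at height $j$ above the leaves the weight $(j+1)^2L$. Then $N_{\rm comp}\asymp nL$ and $R_{\max}\asymp1/L$, so Theorem 1 attains the optimal order $n\log n/\Delta^2$.

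## 5 Examples

Table 2 lists familiar examples. We now give one in which ranking and estimation have different thresholds, using the tree of Kahn et al. (2000).

**Example (A tree with many scales).** The tree has depth $m$. Each vertex at depth $k-1$ has $2^{2^k}$ children and is compared $2^kL$ times with each of them. Thus $m\asymp\log\log n$. Let $\theta^0$ give the root a score $\Delta$ above the common score of all other items.

**Proposition 6.** *Consider the BTL model on this tree, with $m\ge C$, $L\ge C\log n$ and $0<\Delta\le\kappa/2$.*

1. *If $\Delta\ge C/\sqrt L$, our procedure finds the best item with probability at least $3/4$, for all scores of range at most $\kappa$ with $\Delta_1\ge\Delta$.*
2. *If $\Delta\le m/(8\sqrt L)$, then under $\theta^0$ the MLE ranks a leaf above the root with probability at least $0.9$.*
3. *For every estimator $\hat\theta$ there is a $\theta^*$ in the class of part 1 such that, with probability at least $1/3$,*
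$$\min_{t\in\mathbb R}\|\hat\theta-\theta^*-t\mathbf 1\|_\infty\ge cm/\sqrt L.$$

At $\Delta=C/\sqrt L$, the winner is therefore identifiable although every estimator errs by order $\Delta\log\log n$. No improvement of $\ell_\infty$-bounds, for any estimator, could yield Theorem 1.

## 6 Discussion

The gap needed for exact ranking is determined by packings in the resistance metric. Its order is the same for a single winner, for any top-$K$ set and for the entire ordering.

Two regimes remain open for the upper bound. The first is fixed designs with fewer than $C\log(n/\delta)$ comparisons on some edges. The second is Poisson designs with $s\varrho^3>c$, which forces $s\gtrsim\log^{-3}n$. Theorem 3 holds in both. We have not optimized constants or their dependence on $\kappa$.

## A Appendix

Section A.1 proves the upper bounds, Section A.2 the lower bounds, and Section A.3 the remaining statements. We use three standard facts about networks (Lyons and Peres, 2016).

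**(E1)** Resistances decrease when conductances increase. Hence multiplying each conductance by a factor between two positive constants changes $R$, $M$, $s$ and $\varrho$ by bounded factors.

**(E2)** Let $1\in T$, and let $H$ be harmonic extension from $T$. Then $H\eta=\mathbb E[\eta\mid\eta|_T]$. Moreover $H\eta=\sum_{l=1}^{|T|-1}g_l\varphi_l$, where the $g_l$ are independent standard normals and the $\varphi_l$ are fixed functions with $\mathcal E(\varphi_l)=1$.

**(E3)** For each set $A$ there are conductances $c^A_{ab}\ge0$ on its unordered pairs such that
$$\mathcal E(f)\ge\sum_{\{a,b\}}c^A_{ab}(f_a-f_b)^2,$$
with equality when $f$ is harmonic off $A$. This reduced network has the same resistances, and Foster's theorem gives
$$\sum_{\{a,b\}}c^A_{ab}R(a,b)=|A|-1.\tag{3}$$

### A.1 Proof in Section 2

We first analyze Steps 1–3 on an arbitrary network, and then construct $Y$.

Since $M\ge R_{\max}\log2$, we have $h_0\ge2\log(2/\delta)>4$ and $\sum_k\mathrm e^{-h_k}\le\delta/8$. Also
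$$r_k:=\max_iR(i,\pi_k(i))\le2s^2/h_k.\tag{4}$$
For $k=0$ this follows from the definition of $h_0$. For $0<k<D$, the first $|T_k|+1$ listed items have pairwise resistances at least $r_k$, so $r_kh_k\le M$.

The first lemma says that the harmonic extension from a small set takes few essentially different values, however large the network is.

**Lemma A.1.** *Let $T$ and $H$ be as in (E2), and put $d(i,j)^2=\operatorname{Var}(H\eta(i)-H\eta(j))$. If the points of $A$ are pairwise at $d$-distance at least $\epsilon$, then*
$$|A|\le1+(|T|-1)R_{\max}/\epsilon^2.$$

*Proof.* By (E2), $d(a,b)^2=\sum_l(\varphi_l(a)-\varphi_l(b))^2$. Applying (E3) to each $\varphi_l$, and then using (3), gives
$$|T|-1=\sum_l\mathcal E(\varphi_l)\ge\sum_{\{a,b\}}c^A_{ab}\,d(a,b)^2\ge\epsilon^2\,\frac{|A|-1}{R_{\max}}.\qquad\square$$

**Lemma A.2.** *Write $Y=\theta^*+\eta+\zeta$, where $\eta$ is a free field independent of the $\xi^m$. Then*
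$$X_k=\theta^*+A_k+B_k+\zeta,$$
*where $A_k,B_k$ are centered Gaussian vectors, determined by $\eta$ and the $\xi^m$, with the following properties.*

1. *The family $(A_k)_{k<D}$ and the vectors $B_0,\dots,B_{D-1}$ are mutually independent.*
2. *$\operatorname{Var}B_k(i)\le28s^2/h_k$ for every $i$.*
3. *With probability at least $1-\mathrm e^{-h_k}$, $\max_i|A_k(i)-A_k(\pi_k(i))|\le15s$.*

*Proof.* Let $\Sigma$ be the covariance of $\eta$, and put $\eta^m=\eta+Y^m-Y$. Expanding (2) gives
$$\operatorname{Cov}(\eta^m,\eta^{m'})=\mathbf 1\{m=m'\}\,\Sigma/f_m.$$
So the $\sqrt{f_m}\,\eta^m$ are independent free fields. The operators in (2) sum to the identity, which gives the decomposition with
$$A_k=H_{k+1}\eta^0,\qquad B_k=\sum_{m=1}^{D-k-1}(H_{k+m+1}-H_{k+m})\eta^m.$$

For fixed $m$, the vectors $(H_{j+1}-H_j)\eta^m$ are Gaussian martingale differences by (E2). They are therefore independent over all pairs $(j,m)$. Each pair with $m\ge1$ appears in at most one $B_k$, which proves part 1.

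The variance of $(H_{j+1}-H_j)\eta(i)$ is at most the conditional variance of $\eta_i$ given $\eta|_{T_j}$, which is at most $r_j$. Part 2 follows from (4) and $\sum_{m\ge1}(m+1)(m+2)2^{-m}=14$.

For part 3, let $\psi=H_{k+1}\eta$, which has the law of $\sqrt{f_0}A_k$. Use Lemma A.1 with $T=T_{k+1}$, for which $|T|\le\mathrm e^{2h_k}$, and with $\epsilon=s\mathrm e^{-2h_k}$. Since $R_{\max}/s^2\le1/2$, a maximal $\epsilon$-separated set $Z$ has at most $\mathrm e^{6h_k}$ points. Each item $i$ is within $d$-distance $\epsilon$ of some $z(i)\in Z$.

By Markov's inequality, the coefficients in (E2) satisfy $\|g\|_2\le\mathrm e^{2h_k}$ except with probability $\mathrm e^{-2h_k}$. On this event, Cauchy-Schwarz gives
$$|\psi(i)-\psi(z(i))|\le\epsilon\|g\|_2\le s\quad\text{for all }i.$$

There are at most $\mathrm e^{7h_k}$ distinct pairs $(z(i),\pi_k(i))$. Since $d^2\le R$, each is at $d$-distance at most $\epsilon+\sqrt{r_k}\le2s/\sqrt{h_k}$. By a union bound, $\psi$ changes by at most $9s$ across all these pairs, except with probability $2\mathrm e^{7h_k-81h_k/8}\le2\mathrm e^{-3h_k}$.

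The two failure probabilities sum to at most $\mathrm e^{-h_k}$, and $10s/\sqrt{f_0}\le15s$. $\square$

We state the analysis of Step 3 for a general index set, so that it also covers the pair version.

**Lemma A.3 (Merging).** *Let $I$ be a set with $|I|\le\mathrm e^{2h_D}$. For $0\le k<D$, partition it into at most $\mathrm e^{2h_k}$ cells, with a single cell at level $0$. Let $\mu\in\mathbb R^I$ and $\tau\in\mathbb R$ satisfy $|\mu_a-\tau|\ge26\sigma$ for all $a$. Suppose $X_k=\mu+A_k+B_k+\zeta$, where:*

- *each $A_k$ is deterministic and is within $\sigma$ of a constant on each level-$k$ cell;*
- *the $B_k$ are independent centered Gaussian vectors with $\operatorname{Var}B_k(a)\le\sigma^2/h_k$.*

*Then, with probability at least $1-\sum_k\mathrm e^{-h_k}$, the following holds simultaneously for all $\zeta$ with $\|\zeta\|_\infty\le\sigma4^{-D}$. Step 3 rates every $a$ with $\mu_a>\tau$ above every $b$ with $\mu_b<\tau$.*

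*Proof.* Rescale so that $\sigma=1$. A superscript $\circ$ marks quantities computed with $\zeta=0$. Let $\alpha_k(a)$ be the constant associated with the level-$k$ cell of $a$. Define
$$d_a=|\mu_a-\tau|,\qquad\nu_k(a)=A_k(a)-\alpha_k(a)+B_k(a),\qquad U_k(a)=\mu_a-\tau+\nu_k(a).$$
Then $|\nu_k|\le1+|B_k|$, and $X_k^\circ-U_k$ is constant on each level-$k$ cell. Put
$$\Phi_k=\sum_ap_k^\circ(a)\,\mathrm e^{-d_a},\qquad\Psi_k=\sum_ap_{k+1}^\circ(a)\,\mathrm e^{h_k(|\nu_k(a)|-d_a)}.$$

*(i) Little weight remains near the gap.* We show by downward induction that, with the stated probability,
$$\Phi_{k+1}\le\mathrm e^{4h_{k+1}}\quad\text{and}\quad\Psi_k\le\mathrm e^{-2h_k}\qquad(0\le k<D).\tag{5}$$
Initially $\Phi_D\le|I|\le\mathrm e^{4h_D}$. Suppose that $\Phi_{k+1}\le\mathrm e^{4h_{k+1}}=\mathrm e^{8h_k}$. The weights $p_{k+1}^\circ$ depend only on $(B_j)_{j>k}$, which is independent of $B_k$. Moreover,
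$$\mathbb E\,\mathrm e^{h_k|\nu_k(a)|}\le2\mathrm e^{3h_k/2}\le\mathrm e^{2h_k},\qquad\mathrm e^{-h_kd_a}\le\mathrm e^{-13h_k}\mathrm e^{-d_a}.$$
Thus $\mathbb E[\Psi_k\mid(B_j)_{j>k}]\le\mathrm e^{-3h_k}$. By Markov's inequality, $\Psi_k\le\mathrm e^{-2h_k}$ except with conditional probability $\mathrm e^{-h_k}$.

Assume this bound, and let $k\ge1$. Since $p_k^\circ\le2p_{k+1}^\circ$, the indices with $|\nu_k(a)|>d_a$ contribute at most $2\Psi_k\le1$ to $\Phi_k$. Every other index satisfies $\mathrm e^{-d_a}\le\mathrm e^{-|U_k(a)|/2}$.

Consider the indices in one cell whose values $U_k$ lie in one interval of length $1/h_k$. If their total $p_{k+1}^\circ$-weight is $v$, then $W_k^\circ\ge v/\mathrm e$ at each of them. Their total $p_k^\circ$-weight is therefore at most $2\mathrm e$. Summing over intervals and cells,
$$\Phi_k\le1+\mathrm e^{2h_k}\cdot4\mathrm e\sum_{j\ge0}\mathrm e^{-j/(2h_k)}\le1+4\mathrm e(1+2h_k)\mathrm e^{2h_k}\le\mathrm e^{4h_k}.$$
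This proves (5). The rest of the argument is deterministic.

*(ii) The weights are stable.* Define $b_D=0$ and $b_k=2b_{k+1}+2h_k4^{-D}$. Solving the recursion gives
$$b_k=\tfrac23\,h_k4^{-D}(4^{D-k}-1)\le h_k.$$
Within a cell, $|\log(\Gamma_k/\Gamma_k^\circ)|\le2h_k4^{-D}$. If $|\log(p_{k+1}/p_{k+1}^\circ)|\le b_{k+1}$, it follows that
$$\Big|\log\frac{1+W_k}{1+W_k^\circ}\Big|\le b_{k+1}+2h_k4^{-D}.$$
By induction, $|\log(p_k/p_k^\circ)|\le b_k$ for $1\le k\le D$.

*(iii) The weights dominate the chain.* Fix a starting point. Let $q_D$ be the point mass there, and $q_k=q_{k+1}P_k$. We claim that $q_k\le p_k$ pointwise, which is clear for $k=D$.

The triangle inequality gives $\Gamma_k(a,b')\ge\Gamma_k(a,b)\Gamma_k(b,b')$. Consequently,
$$1+W_k(a)\ge\Gamma_k(a,b)(1+W_k(b)).$$
Using this and $\sum_aq_{k+1}(a)=1$, we obtain
$$q_k(b)\le\frac{q_{k+1}(b)+p_{k+1}(b)}{1+W_k(b)}\le p_k(b).$$

*(iv) The chain rarely crosses the gap.* If $a,b$ share a level-$k$ cell and $\mu_a,\mu_b$ lie on opposite sides of $\tau$, then
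$$|X_k^\circ(a)-X_k^\circ(b)|\ge(d_a-|\nu_k(a)|)+(d_b-|\nu_k(b)|).$$
Summing over such ordered pairs, the probability that transition $P_k$ crosses the gap is at most
$$\sum p_{k+1}(a)\Gamma_k(a,b)p_{k+1}(b)\le\mathrm e^{b_k}\Psi_k^2\le\mathrm e^{-3h_k}.$$

At level $0$, $\alpha_0$ is a single constant. Call $a$ *misread* if $X_0(a)-\tau-\alpha_0$ does not have the strict sign of $\mu_a-\tau$. This requires $|\nu_0(a)|-d_a\ge-4^{-D}$. The endpoint is therefore misread with probability at most
$$\mathrm e^{b_1+h_04^{-D}}\Psi_0\le\mathrm e^{b_0}\Psi_0\le\mathrm e^{-h_0}.$$

These probabilities sum to less than $1/2$. Hence every rating lies strictly on the correct side of $\tau+\alpha_0$. $\square$

**Proposition A.4.** *Suppose $\Delta_K\ge1600s$. With probability at least $1-\delta/4$ over $\eta$ and the $\xi^m$, Steps 1–3 place the top $K$ items first for every input satisfying*
$$\|Y-\theta^*-\eta\|_\infty\le s/(4\varrho^2).$$
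*If every gap is at least $1600s$, the same holds for the pair version and the entire ordering.*

*Proof.* Either $D=1$ or $h_{D-1}<\log n$, so $2^D\le2\varrho$. Thus $\|\zeta\|_\infty\le s4^{-D}$.

Condition on the family $(A_k)$. It satisfies part 3 of Lemma A.2 for all $k$, except with probability $\delta/8$. Apply Lemma A.3 with $\mu=\theta^*$ and $\tau$ the midpoint of the gap. This adds at most $\delta/8$ to the failure probability.

For pairs, take $\mu_{(i,j)}=\theta_i^*-\theta_j^*$ and $\tau=0$. There are at most $\mathrm e^{2h_k}$ product cells. The bounds on $A_k$, $\operatorname{Var}B_k$ and $\zeta$ become $30s$, $112s^2/h_k$ and $2s4^{-D}$. These meet the hypotheses of Lemma A.3 with $\sigma=30s$. $\square$

#### Fixed designs

We use a theorem of Nacu and Peres (2005, Theorem 2 and Proposition 21). Let $J\subset(0,1)$ be a closed interval, and let $f:J\to(0,1)$ be real analytic. Then an $f(p)$-coin can be simulated exactly from $p$-coins, and the number of coins used has an exponential tail, uniformly over $p\in J$. The acceptance step below is the Poisson device used by Beskos, Papaspiliopoulos and Roberts (2006).

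**Lemma A.5.** *There are a constant $a>0$ and an algorithm that turns independent $F(x)$-coins, for unknown $|x|\le\kappa$, into independent $N(x,1)$ variables. With probability at least $1-\mathrm e^{-aL}$, its first $\lfloor aL\rfloor$ outputs use at most $L$ coins.*

*Proof.* Put $\beta=\kappa+1$. The function $f(p)=(F^{-1}(p)+\beta)/(2\beta)$ is analytic on $F([-\kappa,\kappa])$ and takes values in $(0,1)$. We can therefore simulate coins with success probability $q=(x+\beta)/(2\beta)$.

Draw $z$ from the density proportional to $\exp(-z^2/2+\beta|z|)$, and toss a Poisson$(2\beta|z|)$ number of $q$-coins. If $z\ge0$, accept when all succeed. If $z<0$, accept when all fail. In both cases the acceptance probability is $\exp(zx-\beta|z|)$. Repeating until acceptance gives density proportional to $\exp(-z^2/2+zx)$, which is $N(x,1)$.

The overall acceptance probability is bounded below uniformly in $x$. So the number of trials, the number of $q$-coins per trial, and the number of input coins per $q$-coin all have uniform exponential tails.

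A sum of i.i.d. variables with exponential tails, over a possibly dependent number of terms with an exponential tail, again has an exponential tail. Its constants depend only on the given ones (Nacu and Peres, 2005, Proposition 12 and its proof). Hence the number $N$ of input coins per output satisfies $\mathbb E\,\mathrm e^{2aN}\le\mathrm e$ for some $a>0$ and all $|x|\le\kappa$. Chernoff's inequality bounds the failure probability by $\mathrm e^{\lfloor aL\rfloor-2aL}$. $\square$

*Proof of Theorem 1.* For the analysis, extend the comparisons on each edge to an infinite sequence. On $e=(i,j)$, average $m_e=\lfloor aL_e\rfloor\asymp L_e$ outputs of Lemma A.5. This gives independent variables $Z_e\sim N(\theta_i^*-\theta_j^*,1/m_e)$. Define
$$Y=\operatorname*{argmin}_{y:\,y_1=0}\sum_{e=(i,j)}m_e(Z_e-y_i+y_j)^2.$$
Then $Y-\theta^*$ is exactly the free field for the conductances $m_e$.

Only the observed comparisons are needed, except with probability $\sum_e\mathrm e^{-aL_e}\le\delta/2$. In that exceptional case, output any ordering. Proposition A.4 and (E1) complete the proof. $\square$

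#### Poisson designs

We simulate the chain underlying Rank Centrality (Negahban, Oh and Shah, 2017), using each comparison at most once. Fotakis, Kalavasis and Tzamos (2022) also drive this chain with individual comparisons.

The analysis uses the second Ray-Knight theorem (Eisenbaum et al., 2000; see also Ding, Lee and Peres, 2012). Run the chain with symmetric jump rates $c_{ij}$ from vertex 1 until it has spent time $t$ there. Let $\Lambda_i$ be the time spent at $i$. If $\phi$ and $\phi'$ are free fields for $c$, with $\phi$ independent of the chain, then
$$\big(\Lambda_i+\tfrac12\phi_i^2\big)_i\overset{d}{=}\big(\tfrac12(\phi_i'+\sqrt{2t})^2\big)_i.\tag{6}$$

*Proof of Theorem 2.* Put $w_i=\mathrm e^{\theta_i^*}$, $t=\mathrm e^{-\kappa}/2$ and $u^2=R_{\max}\log(n/\delta)$. Then $u^2\le2\varrho s^2$, which is small by assumption.

*(i) An estimate from half of the data.* Split the comparisons into two independent halves by fair coin tosses. In one half, give every comparison an independent uniform label in $[0,1]$. The labels of the comparisons in which $j$ beats $i$ form independent Poisson processes with rates
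$$\frac{c_{ij}}{w_i},\qquad\text{where }c_{ij}=\frac{L_{ij}w_iw_j}{2(w_i+w_j)}\asymp L_{ij}.$$
For the analysis, extend these processes to $[0,\infty)$.

Give each item a clock that runs only while a walker is there. The walker starts at item 1. It jumps from $i$ to $j$ when the clock of $i$ reaches the label of a comparison in which $j$ beat $i$. Stop when the clock of item 1 reads $t$, and let $\ell_i$ be the final readings. Set $Y_i=\log(\ell_i/t)$. If a clock reaches 1 or some $\ell_i=0$, set $Y=0$ instead.

The extended walk has rates $c_{ij}/w_i$, and $w_1=1$. Thus $(\ell_i/w_i)_i$ has the law of $\Lambda$. On an enlarged space we can make (6) hold almost surely, by drawing $\phi'$ from its conditional law given the right-hand side. Then
$$\frac{\ell_i}{tw_i}=1+\eta_i+\frac{\phi_i'^2-\phi_i^2}{2t},\qquad\eta=\sqrt{2/t}\,\phi'.$$
Here $\eta$ is the free field for the conductances $tc/2$.

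Except with probability $\delta/8$, both $\|\phi\|_\infty$ and $\|\phi'\|_\infty$ are at most $Cu$. On this event $0<\ell_i<2tw_i\le1$, so only observed labels are used. Taking logarithms gives
$$\|Y-\theta^*-\eta\|_\infty\le Cu^2,\qquad\|Y-\theta^*\|_\infty\le Cu.\tag{7}$$

*(ii) Making the network known.* Apply (i) to the first half and clip the result to $[-\kappa,\kappa]$. Substitute it for $\theta^*$ in the formula for $c$, obtaining $\hat c$. Except with probability $\delta/8$,
$$|\hat c_e/c_e-1|\le\epsilon:=Cu\le1/2\quad\text{for all }e.$$
Condition on such a first half, and let $Y$ and $\eta$ come from the second half.

Let $Q$ and $\hat Q$ be the Laplacians of $tc/2$ and $t\hat c/2$, with row and column 1 deleted. Define
$$S=(Q^{-1/2}\hat QQ^{-1/2})^{-1/2},\qquad\hat\eta=Q^{-1/2}SQ^{1/2}\eta.$$
The covariance of $\hat\eta$ is $\hat Q^{-1}$, so $\hat\eta$ is the free field of the known network $t\hat c/2$. Since $(1-\epsilon)Q\preceq\hat Q\preceq(1+\epsilon)Q$, we have $\|S-I\|\le\epsilon$. Therefore $\operatorname{Cov}(\hat\eta-\eta)\preceq\epsilon^2Q^{-1}$, and $\|\hat\eta-\eta\|_\infty\le Cu^2$ except with probability $\delta/8$.

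Combining this with (7) gives
$$\|Y-\theta^*-\hat\eta\|_\infty\le C\varrho s^2.$$
By (E1) and $s\varrho^3\le c$, this is within the tolerance of Proposition A.4 for the network $t\hat c/2$. The total failure probability is at most $3\delta/8+\delta/4<\delta$. $\square$

### A.2 Proof in Section 3

For $|x|,|y|\le\kappa$, the Kullback-Leibler divergence between an $F(x)$-coin and an $F(y)$-coin is at most $C(x-y)^2$. In either design, with conductances $L_e$, it follows that
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta'})\le C\mathcal E(\theta-\theta').\tag{8}$$

Write $\mathrm{kl}$ for the Bernoulli divergence. Suppose a procedure identifies each of $N\ge2$ laws $\mathbb P_a$ with probability at least $1-\delta\ge3/4$. The success events are disjoint. Data processing and convexity therefore give, for any law $\mathbb Q$ and any $a\ne b$,
$$\frac1N\sum_a\mathrm{KL}(\mathbb P_a\|\mathbb Q)\ge\mathrm{kl}\big(\tfrac34,\tfrac1N\big)\ge c\log N,\tag{9}$$
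$$\mathrm{KL}(\mathbb P_a\|\mathbb P_b)\ge\mathrm{kl}(1-\delta,\delta)\ge\tfrac14\log(1/\delta).\tag{10}$$

Let $A$ have pairwise resistances at least $r$. For $a\in A$, let $v_a^A$ equal 1 at $a$, vanish on $A\setminus\{a\}$, and be harmonic elsewhere. Then $0\le v_a^A\le1$, and (E3) gives
$$\sum_{a\in A}\mathcal E(v_a^A)=2\sum_{\{a,b\}}c^A_{ab}\le2|A|/r.\tag{11}$$

*Proof of Theorem 3.* Suppose a procedure has error at most $\delta$ throughout the class. It suffices to show that $\Delta^2\gtrsim M$ and $\Delta^2\gtrsim R_{\max}\log(1/\delta)$.

*Part 1.* We may assume $K\le n/2$. Otherwise use $n-K$ and negate all the score vectors below, which preserves (8).

Take a set $A_0$ attaining $M$, with minimum resistance $r$. Choose $A\subseteq A_0$ of size $\max\{2,\lceil|A_0|/2\rceil\}$, so that $r\log|A|\ge M/2$. There is room for a set $U$ of $K-1$ items disjoint from $A$.

Let $\theta^0$ equal $0$ on $A$, $\Delta$ on $U$ and $-\Delta$ elsewhere. For $a\in A$, put $\theta^a=\theta^0+\Delta v_a^A$. This vector is at least $\Delta$ on $U\cup\{a\}$ and at most $0$ elsewhere, and its range is at most $3\Delta$. The procedure thus identifies $a$.

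By (8), (9) and (11), with $\mathbb Q=\mathbb P_{\theta^0}$, we get $\Delta^2/r\gtrsim\log|A|$. Hence $\Delta^2\gtrsim M$.

Repeat the construction with $A=\{a,b\}$ attaining $R_{\max}$. Then $\mathcal E(\theta^a-\theta^b)=4\Delta^2/R_{\max}$, and (10) gives the second bound.

*Part 2.* Take $A$ attaining $M$, with minimum resistance $r$, and form $\lfloor|A|/2\rfloor$ disjoint pairs $(a,a')$ in it. Choose $\theta^0$ so that each $a'$ lies immediately above its partner $a$, at distance $\Delta$, and all other consecutive gaps equal $3\Delta$.

The vector $\theta^a=\theta^0+2\Delta v_a^A$ reverses the pair $(a,a')$ and no other pair. All its gaps are at least $\Delta$, and its range is at most $3n\Delta$.

Together with $\theta^0$, this gives $\lfloor|A|/2\rfloor+1\ge\sqrt{|A|}$ distinct orderings. By (8) and (11), their average divergence from $\mathbb P_{\theta^0}$ is $O(\Delta^2/r)$. So (9) gives $\Delta^2\gtrsim M$. A single pair attaining $R_{\max}$ gives the second bound through (10). $\square$

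*Proof of Corollary 4.* With $L$ comparisons per edge, $s^2=s_{\mathcal G}^2/L$. Theorems 1 and 3 give the two inequalities. If the average degree is $\bar d$, Proposition 5 gives $s_{\mathcal G}^2\gtrsim\log(n/\delta)/\bar d$. This absorbs the additive term when $\bar d\lesssim\Delta^{-2}$. $\square$

### A.3 Other supporting results

*Proof of Proposition 5.* More than $n/2$ items have weighted degree at most $4N_{\rm comp}/n$. There are thus at least $\max\{2,\sqrt n\}$ such items. The resistance from an item to any other is at least the reciprocal of its weighted degree. This proves the two lower bounds.

For the upper bound, fix $A$ with minimum resistance $r$. If $|A|\le m^2$, then $r\log|A|\le2R_{\max}\log m$. Otherwise some sub-design $j$ contains more than $\sqrt{|A|}$ points of $A$. Their resistances within it are at least $r$ by (E1), so $r\log|A|\le2M_j$. $\square$

*Entries of Table 2.* The orders of $\lambda$ and $R_{\max}$ are standard. For $M$, we argue as follows.

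- For the complete graph, star and cubic grid, the bound $M\le R_{\max}\log n$ is matched by Proposition 5.
- For the square grid, it is matched by order $\sqrt n$ points at spacing $n^{1/4}$.
- For the binary tree, it is matched by taking one leaf below each vertex at half depth.
- On a path or cycle, any $N$ points include two at distance at most $n/(N-1)$, so $M\asymp n$.
- For the barbell, apply Proposition 5 to the two cliques. Taking $A$ to be one clique, or the two ends of the bridge, gives the matching lower bounds. This also proves the weighted formula in Section 4.

*Proof of Proposition 6.* There are $n_k=2^{2^{k+1}-2}$ vertices at depth $k$.

*Part 1.* Given $A$, let $k$ be the largest depth of a vertex whose subtree contains two points of $A$. Those points are at resistance at most $2^{1-k}/L$. Each subtree rooted at depth $k+1$ contains at most one point of $A$, so
$$|A|\le\sum_{j\le k+1}n_j\le2^{2^{k+2}}.$$
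Hence $M\le6/L$, and Theorem 1 applies with $\delta=1/4$.

*Part 2.* On a tree, the MLE's difference along each edge is the empirical logit. All these logits are finite with probability at least $0.99$, because $L\ge C\log n$.

For even $N$ and integer $0\le j\le N/8$,
$$\mathbb P\big(\mathrm{Bin}(N,\tfrac12)\ge N/2+j\big)\ge\tfrac1{15}\mathrm e^{-16j^2/N}$$
(Matoušek and Vondrák, 2008, Proposition 7.3.2). For $k\ge4$, take $N=2^kL$ and $j=\lfloor2^k\sqrt L/8\rfloor$. The logit of $1/2+x$ is at least $4x$ for $x\ge0$. So each child at depth $k$ is estimated at least $1/(4\sqrt L)$ above its parent with probability at least $\mathrm e^{-2^k/4}/15$, independently across edges.

Start at a fixed vertex of depth 3 and repeatedly move to the child with the highest estimate. Every step gains at least $1/(4\sqrt L)$, except with probability
$$\sum_{k\ge4}\exp\big(-2^{2^k}\mathrm e^{-2^k/4}/15\big)<0.01.$$
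With probability at least $0.99$, the first three edges contribute at least $-\Delta-C/\sqrt L$. The final leaf then exceeds the root by at least
$$\frac{m-3}{4\sqrt L}-\Delta-\frac C{\sqrt L},$$
which is positive for large $m$.

*Part 3.* We hide a random path, as in Arias-Castro et al. (2008). Put $\epsilon=c_0/\sqrt L$ with $c_0$ small. For a leaf $v$, let
$$\theta^v_i=\theta^0_i-\epsilon\cdot\#\{\text{edges shared by the paths from the root to }i\text{ and to }v\}.$$
Each $\theta^v$ has $\Delta_1\ge\Delta$ and range at most $\Delta+m\epsilon\le\kappa$. It changes the comparison probabilities only along the path to $v$.

If two such paths share exactly $k$ edges, the product of their likelihood ratios has $\mathbb P_{\theta^0}$-expectation at most $\exp(Cc_0^22^{k+1})$. For $k=0$ the expectation equals 1. Two independent uniform paths share at least $k$ edges with probability $1/n_k$. The uniform mixture $\bar{\mathbb P}$ of the $\mathbb P_{\theta^v}$ therefore satisfies
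$$\chi^2(\bar{\mathbb P}\|\mathbb P_{\theta^0})\le\sum_{k\ge1}\frac{\exp(Cc_0^22^{k+1})-1}{n_k}.$$
By dominated convergence this is at most $1/4$ for small $c_0$, uniformly in $m$. The total variation distance is then at most $1/4$.

For every $v$, $\min_t\|\theta^v-\theta^0-t\mathbf 1\|_\infty=m\epsilon/2$. An estimate with error below $m\epsilon/4$ thus decides correctly between $\theta^0$ and the mixture. The two error probabilities of any such test sum to at least $3/4$. Hence the estimation error is at least $m\epsilon/4$ with probability at least $3/8$, either under $\theta^0$ or under some $\theta^v$. $\square$
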